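\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\di}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{\sffamily Norm convergence of the cyclic projection algorithm applied to basic semi-algebraic convex sets in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
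\maketitle

\begin{abstract}\noindent
We prove that the cyclic projection algorithm converges in norm for finitely many intersecting subsets of a Hilbert space, provided that each is defined by finitely many convex polynomial inequalities. No regularity, compactness or symmetry is assumed. We also bound the quadratic variation of the iterates, with a constant that depends on the number and degree of the polynomials but not on their coefficients or on the dimension. Norm convergence persists for almost cyclic, remotest-set and random orders, and for inconsistent problems that have a cycle. For a completely arbitrary order we prove weak convergence. Thus the theorems of von Neumann, Halperin, Sakai and Amemiya--Ando extend from closed subspaces to all such sets.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 47H09, 90C25; Secondary 41A65, 46C05, 65K05.

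\noindent{\bfseries Keywords:}
Cyclic projection algorithm, convex polynomial, basic semi-algebraic convex set, Hilbert space, norm convergence, quadratic variation, unrestricted products of projections.

\section{Introduction}

Many problems of signal recovery and optimization ask for a point common to closed convex subsets $C_1,\ldots,C_m$ of a real Hilbert space $H$. Write $P_i$ for the projector onto $C_i$ and $C:=\bigcap_{i=1}^mC_i$. The \emph{cyclic projection algorithm} starts from $x_0\in H$ and generates
\begin{equation}\label{cyc}
x_{k+1}:=P_{i(k)}x_k,\qquad i(k):=(k\bmod m)+1 .
\end{equation}

For closed subspaces, convergence of this algorithm is well understood. The iterates converge in norm, by theorems of von Neumann \cite{vN} and Halperin \cite{Hal}, and Sakai \cite{Sak} extended this to almost cyclic orders. For an arbitrary order they converge weakly \cite{AA}, but not always in norm \cite{Pas,KM}. For convex sets with $C\neq\varnothing$, Bregman \cite{Bre} proved that \eqref{cyc} converges weakly. Whether it must converge in norm was open for almost forty years, until Hundal \cite{Hun} found a counterexample with a hyperplane and a cone.

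The known sufficient conditions for norm convergence are mainly of two kinds. One asks that the sets be symmetric about a common point \cite{BR,BBR}; see also \cite{BK}. The other asks that a bounded sequence which approaches every $C_i$ also approach $C$. This follows from compactness, polyhedrality, uniform convexity or an interior point condition \cite{GPR,BB93,BB96}, but it already fails for two subspaces.

Borwein, Li and Yao \cite{BLY} showed that in $\RR^n$ algebraic structure can replace regularity assumptions. They considered \emph{basic semi-algebraic convex sets},
\[
C_i=\{x\mid g_{i,j}(x)\le0,\ j=1,\ldots,\gamma_i\},
\]
where the $g_{i,j}$ are convex polynomials. From a H\"olderian error bound they derived a rate $O(k^{-\rho})$. Their exponent $\rho$ decays exponentially with $n$, and they identify the dependence on the dimension and the degree as the limitation of their method. In infinite dimensions there need be no error bound at all, so the Hilbert space theory of \cite{BLT} has to assume one. This leaves a basic question:
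\begin{quote}\emph{Does polynomial structure alone force the cyclic projections to converge in norm, with an estimate that is free of the dimension?}
\end{quote}

We show that it does. Let the $g_{i,j}$ be continuous convex polynomials on $H$ of degree at most $d$, and suppose that $C\neq\varnothing$. Then the sequence \eqref{cyc} satisfies
\begin{equation}\label{main}
\|x_s-x_t\|^2\le K\big(\|x_s-p\|^2-\|x_t-p\|^2\big),\qquad\forall s\le t,\ \forall p\in C,
\end{equation}
where $K$ depends only on $d$, $m$ and $\sum_i\gamma_i$. Hence $(x_k)$ converges in norm. Moreover, it makes at most $K\di^2(x_0,C)/\delta^2$ successive moves of size $\delta$, whatever the dimension and the coefficients. An estimate of this kind is the appropriate substitute for a rate, since convergence can be arbitrarily slow even for two subspaces \cite{BDH}.

We also treat other orders of projection, relaxed and proximal steps, and empty intersections. For an arbitrary order we prove weak convergence, which Dye and Reich \cite{DR} established for three general convex sets. The class covered contains closed affine subspaces, polyhedra, ellipsoids, paraboloids and their finite intersections. As far as we know, norm convergence was not previously known even for a finite family of closed subspaces and half-spaces.

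Inequalities of the form \eqref{main} are known for subspaces; see \cite{Sak,KKM}. From the linear and greedy theory \cite{Jon,Sak} we borrow the device of stopping when the residual reaches a new minimum. From \cite{AA} we borrow the induction on the number of sets that is used for arbitrary orders. There are two new ingredients. First, the slack function of a basic semi-algebraic convex set is comparable to a nonnegative kernel of finite rank (Theorem~\ref{slack}). Second, a combinatorial lemma turns any such two-sided comparison into \eqref{main} (Lemma~\ref{chain}).

Section~\ref{s:aux} fixes notation and recalls some facts. Section~\ref{s:slack} contains the slack estimate. The main results, Theorems~\ref{thm:main}, \ref{thm:cycle} and~\ref{thm:weak}, are proved in Section~\ref{s:main}. Section~\ref{s:ex} gives examples, and the last section lists some open questions.

\section{Preliminaries and auxiliary results}\label{s:aux}

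Throughout, $H$ is a real Hilbert space of any dimension, $\wto$ denotes weak convergence, and $d\ge2$ is an integer. For a nonempty closed convex set $E$, we write $\iota_E$ for its indicator function, $N_E$ for its normal cone and $P_E$ for its projector. Other notation follows \cite{BC}.

\subsection{Notation and facts on polynomials}

A \emph{polynomial of degree at most $d$} on $H$ is a function $g(x)=\sum_{l=0}^dB_l(x,\ldots,x)$, where each $B_l$ is a continuous $l$-linear form. It is smooth, and its restriction to a finite-dimensional affine subspace is a polynomial in the usual sense. If $g$ is convex, its \emph{Bregman distance} is
\[
D_g(y,x):=g(y)-g(x)-\ip{\nabla g(x)}{y-x}\ge0 .
\]

The first fact follows from the equivalence of norms on a finite-dimensional space.

\begin{fact}\label{f:norms}
There exists $\kappa_d\ge1$ such that every univariate polynomial $q$ of degree at most $d-2$ satisfies
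\[
\max_{0\le\tau\le1}|q(\tau)|\le2\kappa_d\int_0^1(1-\tau)|q(\tau)|\,d\tau .
\]
\end{fact}

\begin{fact}\label{f:hull}
A polynomial that vanishes on a nonempty convex set $E\subseteq H$ vanishes on the closed affine hull of $E$.
\end{fact}

Indeed, the convex hull of finitely many points of $E$ has nonempty interior in their affine hull. So the polynomial vanishes on that affine hull, and continuity does the rest.

\begin{fact}[Lagrange multipliers]\label{f:kkt}
\emph{(See \cite[Section 8.3, Theorem 1]{Lue}.)}
Let $L$ be a closed affine subspace of $H$, and let $g_j$, $j\in J$, be finitely many differentiable convex functions that are all negative at some point of $L$. Suppose that $x$ maximizes $\ip{\nu}{\cdot}$ over $\{y\in L\mid g_j(y)\le0,\ j\in J\}$. Then there exist $\mu_j\ge0$ with $\mu_jg_j(x)=0$ such that $\nu-\sum_{j\in J}\mu_j\nabla g_j(x)$ is orthogonal to $L-x$.
\end{fact}

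\subsection{Notation and facts for projection methods}

It is convenient to treat projectors as proximal maps, because the latter also arise when the intersection is empty.

\begin{fact}\label{f:prox}
\emph{(See \cite[Chapters 12 and 16]{BC}.)}
Let $f\colon H\to\left]-\infty,+\infty\right]$ be proper, lower semicontinuous and convex. The \emph{Moreau envelope}
\[
F(x):=\min_{y\in H}\big\{f(y)+\tfrac12\|x-y\|^2\big\}
\]
is continuous. The minimum is attained at a unique point $z=\prox_fx$, which depends continuously on $x$, and $x-z\in\partial f(z)$. If $f=\iota_E$, then $\prox_f=P_E$ and $F=\frac12\di^2(\cdot,E)$.
\end{fact}

The following assumptions are in force for the rest of the paper.
\[
\boxed{\begin{aligned}
&g_{i,j}\ \text{are convex polynomials on $H$ of degree at most $d$},\\
&C_i:=\{x\in H\mid g_{i,j}(x)\le0,\ j=1,\ldots,\gamma_i\}\neq\varnothing,\quad i=1,\ldots,m,\\
&P_i:=P_{C_i},\qquad C:=\textstyle\bigcap_{i=1}^mC_i,\qquad\gamma:=\sum_{i=1}^m\gamma_i .
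\end{aligned}}
\]
A closed affine subspace $L$ is of this form, since it is defined by the convex quadratic inequality $\di^2(x,L)\le0$.

\section{A slack estimate for basic semi-algebraic convex sets}\label{s:slack}

This section establishes the property that will take the place of an error bound. We begin with a triangle inequality for Bregman distances. Inequalities of this type are familiar from the theory of sections of convex functions \cite{CG}. We give a direct proof, because the constant must not depend on the dimension.

\begin{lemma}\label{tri}
Let $g$ be a convex polynomial on $H$ of degree at most $d$. Then
\[
\Big|\sqrt{D_g(y,x)}-\sqrt{D_g(y,p)}\Big|\le\kappa_d\sqrt{D_g(p,x)},\qquad\forall x,y,p\in H .
\]
\end{lemma}

\begin{proof}
For $a,b\in H$, the function $q(\tau):=\nabla^2g(a+\tau(b-a))[b-a,b-a]$ is a nonnegative polynomial of degree at most $d-2$. Taylor's formula gives $D_g(b,a)=\int_0^1(1-\tau)q(\tau)\,d\tau$. By Fact~\ref{f:norms},
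\begin{equation}\label{hess}
\nabla^2g(z)[b-a,b-a]\le2\kappa_dD_g(b,a),\qquad\forall z\in[a,b].
\end{equation}
Put $z:=x+\tau(p-x)$ and $\phi(\tau):=D_g(y,z)$ for $0\le\tau\le1$. Then $\phi'(\tau)=-\nabla^2g(z)[p-x,y-z]$. Apply the Cauchy--Schwarz inequality to the positive semidefinite form $\nabla^2g(z)$, and then apply \eqref{hess} with $(a,b)=(x,p)$ and with $(a,b)=(z,y)$. This yields
\[
|\phi'(\tau)|\le2\kappa_d\sqrt{D_g(p,x)\,\phi(\tau)} .
\]
So, for every $\varepsilon>0$, the derivative of $\sqrt{\phi+\varepsilon}$ is at most $\kappa_d\sqrt{D_g(p,x)}$ in absolute value. Integrate over $[0,1]$ and let $\varepsilon\downarrow0$.
\end{proof}

Let $f$ be proper, lower semicontinuous and convex. For $\xi\in\partial f(x)$, define the \emph{slack}
\[
S_{x,\xi}(y):=f(y)-f(x)-\ip{\xi}{y-x}\ge0,\qquad y\in\dom f .
\]
When $f$ is the indicator function of a polyhedron, the slack is a nonnegative combination of the slacks of the defining inequalities. This is the factorization behind the slack matrices of \cite{Yan}. We need only an approximate version.

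\begin{definition}\label{type}
Let $p\in\dom f$, let $r\ge0$ be an integer and let $A\ge1$. We say that $f$ is \emph{of type $(r,A)$ at $p$} if there are functions $u_1,\ldots,u_r\colon\dom f\to[0,\infty[$ with the following property. For every $x$ and every $\xi\in\partial f(x)$ there exist $\mu_1,\ldots,\mu_r\ge0$ such that, with $S:=S_{x,\xi}$,
\begin{equation}\label{two}
S(y)\le A\Big(\sum_{j=1}^r\mu_ju_j(y)+S(p)\Big),\qquad
\sum_{j=1}^r\mu_ju_j(y)\le A\big(S(y)+S(p)\big)
\end{equation}
for all $y\in\dom f$.
\end{definition}

\begin{theorem}[Slack estimate]\label{slack}
Let $g_0,\ldots,g_l$ be convex polynomials on $H$ of degree at most $d$. Let $E:=\{x\mid g_j(x)\le0,\ j=1,\ldots,l\}$ and $p\in E$. Then $g_0+\iota_E$ is of type $(l+1,2\kappa_d^2)$ at $p$. The function $\iota_E$ is of type $(l,2\kappa_d^2)$ at $p$, and in this case the $u_j$ can be taken to be restrictions of continuous affine functions on $H$.
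\end{theorem}

\begin{proof}
Let $f:=g_0+\iota_E$ and $\xi\in\partial f(x)$. Then $x\in E$ and $\xi=\nabla g_0(x)+\nu$ with $\nu\in N_E(x)$.

{\bf [Multipliers]} As in \cite{BLY}, we separate the constraints that vanish identically on $E$. Let $J$ be the set of the remaining indices in $\{1,\ldots,l\}$, and let $L$ be the closed affine hull of $E$. By Fact~\ref{f:hull},
\[
E=\{y\in L\mid g_j(y)\le0,\ j\in J\}.
\]
Each $g_j$ with $j\in J$ is negative at some point of $E$, so all of them are negative at the average of these points. Fact~\ref{f:kkt} gives $\mu_1,\ldots,\mu_l\ge0$, equal to zero for $j\notin J$, such that $\mu_jg_j(x)=0$ and
\[
\ip{\nu}{y-x}=\sum_{j=1}^l\mu_j\ip{\nabla g_j(x)}{y-x},\qquad\forall y\in E .
\]
Set $\mu_0:=1$, $b_0:=0$, and $b_j:=-g_j$ for $j\ge1$. Each $b_j$ is nonnegative on $E$, and
\begin{equation}\label{dec}
S(y):=S_{x,\xi}(y)=\sum_{j=0}^l\mu_j\big(D_{g_j}(y,x)+b_j(y)\big),\qquad\forall y\in E .
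\end{equation}

{\bf [Comparison]} Define $u_j(y):=D_{g_j}(y,p)+b_j(y)$ for $j=0,\ldots,l$. These functions are nonnegative on $E$ and do not depend on $(x,\xi)$. By Lemma~\ref{tri},
\begin{align*}
D_{g_j}(y,x)&\le2D_{g_j}(y,p)+2\kappa_d^2D_{g_j}(p,x),\\
D_{g_j}(y,p)&\le2D_{g_j}(y,x)+2\kappa_d^2D_{g_j}(p,x).
\end{align*}
Taking $y=p$ in \eqref{dec} shows that $\sum_{j=0}^l\mu_jD_{g_j}(p,x)\le S(p)$. Add $b_j(y)$ to the two inequalities above, multiply by $\mu_j$ and sum over $j$. We obtain \eqref{two} with $A=2\kappa_d^2$.

Finally, $u_0=0$ if $g_0=0$. For $j\ge1$ we have $u_j(y)=-g_j(p)-\ip{\nabla g_j(p)}{y-p}$, which is affine.
\end{proof}

\section{Convergence of the cyclic projection algorithm}\label{s:main}

We first prove a lemma on finite sequences. In its application, $\Delta$ will measure the decrease of the squared distance to a solution, $M_j$ the accumulated multiplier of the $j$th constraint, and $u_j$ the function from Definition~\ref{type}. Its proof uses nothing about the norm except the triangle inequality.

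\begin{lemma}[Chain lemma]\label{chain}
For every integer $r\ge0$ and every $A\ge1$ there exists $K(r,A)$ with the following property. Let $y_0,\ldots,y_N\in H$. For $1\le k\le N$ and $1\le j\le r$, let $\Delta_k$, $\mu_{k,j}$ and $u_j(k)$ be nonnegative numbers. Write
\[
\Delta(s,t):=\sum_{s<k\le t}\Delta_k,\qquad M_j(s,t):=\sum_{s<k\le t}\mu_{k,j}.
\]
Suppose that, for all $0\le s<t\le N$,
\begin{enumerate}
\item[\rm(i)] $\|y_{t-1}-y_t\|^2\le A\Delta_t$;
\item[\rm(ii)] $\|y_s-y_t\|^2\le A\big(\Delta(s,t)+\sum_{j=1}^rM_j(s,t)u_j(t)\big)$;
\item[\rm(iii)] $M_j(s,t)u_j(t)\le A\big(\Delta(s,t)+\|y_s-y_t\|^2\big)$ for $j=1,\ldots,r$.
\end{enumerate}
Then $\|y_s-y_t\|^2\le K(r,A)\,\Delta(s,t)$ for all $0\le s<t\le N$.
\end{lemma}

\begin{proof}
We use induction on $r$. By (ii), we may take $K(0,A)=A$. Let $r\ge1$ and $K':=K(r-1,A)$.

{\bf [Absorbing one index]} Suppose that $u_j(k)\le\sigma$ for all $s<k\le t$. On $[s,t]$, discard the index $j$ and replace $\Delta_k$ by $\Delta_k+\sigma\mu_{k,j}$. Conditions (i)--(iii) remain true with the same $A$. Hence
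\begin{equation}\label{absorb}
\|y_s-y_t\|^2\le K'\big(\Delta(s,t)+\sigma M_j(s,t)\big).
\end{equation}

{\bf [Constants and a reduction]} Put $\eta:=1/(8Ar)$ and define
\[
c_0:=A,\qquad c_l:=3c_{l-1}+3K'\Big(1+\frac{4A^2(1+c_{l-1})}{\eta}\Big),\qquad K:=\frac{2A(1+c_r)}{\eta}.
\]
The $c_l$ are increasing, and $K\ge\max\{8A,4c_r\}$. We show that $K(r,A):=K$ works.

The hypotheses pass to subintervals, so it suffices to estimate $R:=\|y_0-y_N\|$. After replacing $N$ by an index that maximizes $\|y_0-y_t\|$, we may assume that $\|y_0-y_t\|\le R$ for all $t$. Suppose, for a contradiction, that
\begin{equation}\label{contra}
R^2>K\Delta(0,N).
\end{equation}
Then (iii) gives
\begin{equation}\label{upper}
M_j(0,t)u_j(t)\le2AR^2\qquad\text{for all $j$ and all $t\ge1$}.
\end{equation}
Call an index $t\ge1$ \emph{$j$-high} if $M_j(0,t)u_j(t)\ge\eta R^2$.

{\bf [Intervals covered by high indices]} We claim the following. Let $J\subseteq\{1,\ldots,r\}$ and $s<t$, and suppose that each $k$ with $s<k<t$ is $j$-high for some $j\in J$. Then
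\begin{equation}\label{claim}
\|y_s-y_t\|^2\le c_{|J|}\,\Delta(s,t).
\end{equation}

We prove this by induction on $|J|$. If $J=\varnothing$, then $t=s+1$ and (i) applies. Otherwise fix $j\in J$ and put $c:=c_{|J|-1}$. Let $k_1<\cdots<k_q$ be the $j$-high indices strictly between $s$ and $t$. If there are none, the claim for $J\setminus\{j\}$ gives \eqref{claim}. If $q\ge1$, the claim for $J\setminus\{j\}$ applies to each of the pairs $(s,k_1)$, $(k_a,k_{a+1})$ and $(k_q,t)$. In particular,
\begin{equation}\label{ends}
\|y_s-y_{k_1}\|^2+\|y_{k_q}-y_t\|^2\le c\,\Delta(s,t),
\end{equation}
and, by (iii),
\[
M_j(k_a,k_{a+1})\,u_j(k_{a+1})\le A(1+c)\,\Delta(k_a,k_{a+1}),\qquad 1\le a<q .
\]
Let $M:=M_j(0,k_q)$, which is positive because $k_q$ is $j$-high. Since $k_{a+1}$ is $j$-high, we have $u_j(k_{a+1})\ge\eta R^2/M$. Summing over $a$, and then using \eqref{contra}, we obtain
\begin{equation}\label{paid}
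M_j(k_1,k_q)\le\frac{A(1+c)M}{\eta R^2}\,\Delta(s,t)\le\frac M2 .
\end{equation}
Thus $M_j(0,k_1)\ge M/2$. By \eqref{upper}, it follows that $u_j(k)\le\sigma:=4AR^2/M$ for every $k\ge k_1$. Now \eqref{absorb} and the first inequality in \eqref{paid} give
\[
\|y_{k_1}-y_{k_q}\|^2\le K'\Big(1+\frac{4A^2(1+c)}{\eta}\Big)\Delta(s,t).
\]
This is also true, trivially, when $q=1$. Together with \eqref{ends} and the triangle inequality, it proves \eqref{claim}.

{\bf [Conclusion]} Let $s$ be the last index with $\|y_0-y_s\|\le R/2$. Then $s<N$ and $\|y_s-y_N\|\ge R/2$. For $t>s$, condition (ii) and \eqref{contra} give
\[
\sum_{j=1}^rM_j(0,t)u_j(t)\ge\frac{R^2}{4A}-\Delta(0,N)\ge\frac{R^2}{8A}=r\eta R^2 .
\]
So every $t>s$ is $j$-high for some $j$. Applying \eqref{claim} to the pair $(s,N)$ with $J=\{1,\ldots,r\}$ yields $R^2\le4c_r\Delta(0,N)\le K\Delta(0,N)$. This contradicts \eqref{contra}.
\end{proof}

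We next apply the lemma to a general iteration. Let $f_1,\ldots,f_m$ be proper, lower semicontinuous and convex, with Moreau envelopes $F_1,\ldots,F_m$. Given $x_0\in H$, define
\begin{equation}\label{iter}
x_{k+1}:=x_k-\sum_{i=1}^m\lambda_{k,i}\,(x_k-\prox_{f_i}x_k),\qquad\lambda_{k,i}\ge0,\quad\Lambda_k:=\sum_{i=1}^m\lambda_{k,i}\le2 .
\end{equation}
The \emph{residual} at step $k$ is $\rho_k:=\max_{1\le i\le m}F_i(x_k)$. The cyclic projection algorithm is the case in which $f_i=\iota_{C_i}$, $\lambda_{k,i(k)}=1$, and the other weights vanish.

\begin{proposition}\label{prop}
Suppose that each $f_i$ satisfies $f_i\ge0=f_i(p)$ and is of type $(r_i,A)$ at $p$. Then there exists $K_0$, depending only on $r:=\sum_ir_i$ and $A$, such that every sequence \eqref{iter} satisfies
\[
\|x_s-x_t\|^2\le K_0\Big(\|x_s-p\|^2-\|x_t-p\|^2+\sum_{k=s}^{t-1}\rho_k\Big),\qquad\forall s\le t .
\]
\end{proposition}

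\begin{proof}
Write
\[
z_{k,i}:=\prox_{f_i}x_k,\qquad v_{k,i}:=x_k-z_{k,i}\in\partial f_i(z_{k,i}),
\]
and let $S_{k,i}$ be the slack of $f_i$ at $(z_{k,i},v_{k,i})$. Since $F_i(x_k)=f_i(z_{k,i})+\frac12\|v_{k,i}\|^2$, we have $0\le f_i(z_{k,i})\le\rho_k$ and $\|v_{k,i}\|^2\le2\rho_k$. Moreover,
\begin{equation}\label{step}
\|x_k-x_{k+1}\|^2\le\Lambda_k\sum_i\lambda_{k,i}\|v_{k,i}\|^2\le4\sum_i\lambda_{k,i}F_i(x_k)\le8\rho_k .
\end{equation}
For every $y\in H$,
\begin{equation}\label{ident}
\|x_k-y\|^2-\|x_{k+1}-y\|^2=2\sum_i\lambda_{k,i}\ip{v_{k,i}}{x_k-y}-\|x_k-x_{k+1}\|^2 .
\end{equation}

{\bf [Testing with the solution]} Put $\sigma_k:=\sum_i\lambda_{k,i}S_{k,i}(p)\ge0$. We have
\[
\ip{v_{k,i}}{x_k-p}=\|v_{k,i}\|^2+f_i(z_{k,i})+S_{k,i}(p).
\]
Hence \eqref{ident} and the first inequality in \eqref{step} give
\begin{equation}\label{fejer}
\|x_k-p\|^2-\|x_{k+1}-p\|^2\ge2\sigma_k+\sum_i\lambda_{k,i}\big(2f_i(z_{k,i})+(2-\Lambda_k)\|v_{k,i}\|^2\big).
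\end{equation}
It therefore suffices to bound $\|x_s-x_t\|^2$ by a constant multiple of $\sum_{k=s}^{t-1}(\rho_k+\sigma_k)$.

{\bf [Testing with an iterate]} Let $k$ and $l$ be any two indices, in either order, with $\rho_l\le\rho_k$. Then
\[
\ip{v_{k,i}}{x_k-x_l}-S_{k,i}(z_{l,i})=\ip{v_{k,i}}{v_{k,i}-v_{l,i}}+f_i(z_{k,i})-f_i(z_{l,i}),
\]
and the right side is at most $5\rho_k$ in absolute value. By \eqref{ident} and \eqref{step},
\begin{equation}\label{test}
\Big|\,\|x_k-x_l\|^2-\|x_{k+1}-x_l\|^2-2\sum_i\lambda_{k,i}S_{k,i}(z_{l,i})\Big|\le28\rho_k .
\end{equation}
Since slacks are nonnegative, \eqref{test} implies $\|x_{k+1}-x_l\|^2\le\|x_k-x_l\|^2+28\rho_k$. Consequently,
\begin{equation}\label{gap}
\|x_l-x_{l'}\|^2\le28\sum_{k=l}^{l'-1}\rho_k\qquad\text{whenever $l\le l'$ and $\rho_l\le\rho_k$ for all $l\le k<l'$.}
\end{equation}

{\bf [Passing to record minima]} Fix $s<t$ and put $k_0:=s$. Given $k_a$, let $k_{a+1}$ be the least $k$ with $k_a<k\le t$ and $\rho_k<\rho_{k_a}$. Stop at $k_N$ when no such $k$ exists. For $0\le a\le N$ put $y_a:=x_{k_a}$, and for $a\ge1$ put
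\[
\Delta_a:=\sum_{k_{a-1}\le k<k_a}(\rho_k+\sigma_k).
\]
By \eqref{gap},
\begin{equation}\label{gap2}
\|y_{a-1}-y_a\|^2\le28\Delta_a,\qquad\|y_N-x_t\|^2\le28\sum_{k_N\le k<t}\rho_k .
\end{equation}

Let $u_{i,1},\ldots,u_{i,r_i}$ be the functions that Definition~\ref{type} provides for $f_i$. Let $\mu_{k,i,j}$ be the corresponding multipliers at $(z_{k,i},v_{k,i})$. For $a<b$, define
\[
M_{i,j}(a,b):=\sum_{k_a\le k<k_b}\lambda_{k,i}\mu_{k,i,j},\qquad
B:=\sum_{i,j}M_{i,j}(a,b)\,u_{i,j}(z_{k_b,i}),
\]
\[
\Sigma:=\sum_{k_a\le k<k_b}\sum_i\lambda_{k,i}S_{k,i}(z_{k_b,i}),\qquad
\Delta(a,b):=\sum_{a<c\le b}\Delta_c .
\]
Summing \eqref{two} gives
\[
\Sigma\le A\big(B+\Delta(a,b)\big),\qquad B\le A\big(\Sigma+\Delta(a,b)\big).
\]
We have $\rho_{k_b}\le\rho_k$ whenever $s\le k\le k_b$. So we may also sum \eqref{test} with $l=k_b$, which gives
\[
\big|\,\|y_a-y_b\|^2-2\Sigma\,\big|\le28\Delta(a,b).
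\]
Combining the last two displays,
\[
\|y_a-y_b\|^2\le30A\big(\Delta(a,b)+B\big),\qquad B\le30A\big(\Delta(a,b)+\|y_a-y_b\|^2\big).
\]
Together with \eqref{gap2}, these are the hypotheses of Lemma~\ref{chain} for the $r$ index pairs $(i,j)$ and the constant $30A$. Hence $\|y_0-y_N\|^2\le K(r,30A)\Delta(0,N)$. By \eqref{gap2} again,
\[
\|x_s-x_t\|^2\le\big(2K(r,30A)+56\big)\sum_{k=s}^{t-1}(\rho_k+\sigma_k).\qedhere
\]
\end{proof}

We can now prove the first main result. The reader who is interested only in projections may take $g_{i,0}=0$.

\begin{theorem}[Norm convergence]\label{thm:main}
Let $f_i:=g_{i,0}+\iota_{C_i}$, where the $g_{i,0}$ are convex polynomials of degree at most $d$. Suppose that the set $Z$ of common minimizers of $f_1,\ldots,f_m$ is nonempty, and normalize the $f_i$ so that $\min f_i=0$. Let $0<\varepsilon\le1$, and let $(x_k)$ be given by \eqref{iter} with $\Lambda_k\le2-\varepsilon$ for all $k$. Consider the following rules for the weights.
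\begin{enumerate}
\item[\rm(a)] \emph{Almost cyclic order.} There is an integer $T\ge1$ such that, for each $i$, we have $\lambda_{k,i}\ge\varepsilon$ at least once in any $T$ consecutive steps.
\item[\rm(b)] \emph{Remotest-set order.} For all $k$, $\sum_i\lambda_{k,i}F_i(x_k)\ge\varepsilon\rho_k$.
\item[\rm(c)] \emph{Random order.} The weights are random, and the conditional expectation of each $\lambda_{k,i}$, given the weights of the earlier steps, is at least $\varepsilon$.
\end{enumerate}
Under each rule $(x_k)$ converges in norm to a point of $Z$, almost surely in case {\rm(c)}. In cases {\rm(a)} and {\rm(b)},
\begin{equation}\label{main2}
\|x_s-x_t\|^2\le K\big(\|x_s-p\|^2-\|x_t-p\|^2\big),\qquad\forall s\le t,\ \forall p\in Z,
\end{equation}
where $K$ depends only on $d$, $m$, $\gamma$, $\varepsilon$ and, in case {\rm(a)}, on $T$.
\end{theorem}

\begin{proof}
Fix $p\in Z$. By Theorem~\ref{slack}, Proposition~\ref{prop} applies with $r=\gamma+m$ and $A=2\kappa_d^2$. Put $E_k:=\|x_k-p\|^2-\|x_{k+1}-p\|^2$. By \eqref{fejer} and \eqref{step},
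\begin{equation}\label{Ek}
E_k\ge2\varepsilon\sum_i\lambda_{k,i}F_i(x_k),\qquad\|x_k-x_{k+1}\|^2\le\frac2\varepsilon E_k .
\end{equation}
Also $\sum_kE_k\le\|x_0-p\|^2$. We show that $\sum_k\rho_k<\infty$ in each case.

\emph{Case} (a). Given $k$ and $i$, choose $l$ with $k\le l<k+T$ and $\lambda_{l,i}\ge\varepsilon$. Then $F_i(x_l)\le E_l/(2\varepsilon^2)$ and
\[
F_i(x_k)\le f_i(z_{l,i})+\tfrac12\|x_k-z_{l,i}\|^2\le2F_i(x_l)+\|x_k-x_l\|^2 .
\]
By \eqref{Ek} and the Cauchy--Schwarz inequality,
\[
\rho_k\le\frac{2T}{\varepsilon^2}\sum_{l=k}^{k+T-1}E_l .
\]
In particular, $\sum_k\rho_k<\infty$. For $s\le t$ put $t':=\max\{s,t-T\}$. Then
\[
\sum_{k=s}^{t'-1}\rho_k\le\frac{2T^2}{\varepsilon^2}\sum_{k=s}^{t-1}E_k,\qquad
\|x_{t'}-x_t\|^2\le\frac{2T}{\varepsilon}\sum_{k=s}^{t-1}E_k .
\]
Proposition~\ref{prop}, applied to the pair $(s,t')$, now yields \eqref{main2}.

\emph{Case} (b). Here \eqref{Ek} gives $\rho_k\le E_k/(2\varepsilon^2)$. Both the summability of $(\rho_k)$ and \eqref{main2} follow.

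\emph{Case} (c). The point $x_k$ is a continuous function of the earlier weights. Taking expectations in \eqref{Ek} therefore gives $\mathbb E[\rho_k]\le\mathbb E[E_k]/(2\varepsilon^2)$. So $\sum_k\rho_k$ has finite expectation, and it is finite almost surely.

In all cases Proposition~\ref{prop} shows that $(x_k)$ is a Cauchy sequence. Its limit $x_\infty$ satisfies $F_i(x_\infty)=0$ for every $i$, because $\rho_k\to0$. Hence $x_\infty\in Z$.
\end{proof}

\begin{corollary}[Cyclic projections]\label{cor}
Suppose that $C\neq\varnothing$. Then the sequence \eqref{cyc} converges in norm to a point of $C$, and \eqref{main} holds with $K=K(d,m,\gamma)$. For every choice of indices $k_0<k_1<k_2<\cdots$,
\begin{equation}\label{qv}
\sum_{a\ge0}\|x_{k_{a+1}}-x_{k_a}\|^2\le K\di^2(x_0,C).
\end{equation}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(a) with $g_{i,0}=0$, $\varepsilon=1$ and $T=m$. To obtain \eqref{qv}, take $p=P_Cx_0$ in \eqref{main} and sum.
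\end{proof}

\begin{remark}{\bf (Connection to earlier results)}
In $\RR^n$, convergence is Bregman's theorem, and what is new is that \eqref{qv} holds uniformly in $n$ and in the data. Also, Proposition~\ref{prop} contains the symmetric case of \cite{BR}. Indeed, let $E$ be a closed convex set with $E=2p-E$. For $f=\iota_E$ and $y\in E$ we have $S(y)=2S(p)-S(2p-y)\le2S(p)$, so $\iota_E$ is of type $(0,2)$ at $p$. Hence any closed convex sets that are symmetric about one and the same point $p\in C$ may be added to the family without losing norm convergence.
\end{remark}

\subsection{The case of empty intersection}

A \emph{cycle} is a tuple $(e_1,\ldots,e_m)$ such that $e_i=P_ie_{i-1}$ for all $i$, where $e_0:=e_m$. Cycles exist, for example, when one of the sets is bounded. Bauschke, Borwein and Lewis \cite{BBL} proved that the iterates converge weakly to a cycle when there is one, and that they have no bounded subsequence otherwise. They also asked when the convergence is in norm. For basic semi-algebraic convex sets it always is.

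\begin{theorem}[Convergence to a cycle]\label{thm:cycle}
Suppose that a cycle exists, and let $(x_k)$ be given by \eqref{cyc}. Then $(x_{qm+1},\ldots,x_{qm+m})$ converges in norm to a cycle as $q\to\infty$.
\end{theorem}

\begin{proof}
Fix a cycle $(e_1,\ldots,e_m)$. As in \cite{BBL}, we use its difference vectors $\nu_i:=e_{i-1}-e_i\in N_{C_i}(e_i)$. Define
\[
f_i(y):=\iota_{C_i-e_i}(y)-\ip{\nu_i}{y}.
\]
Then $f_i\ge0=f_i(0)$. Each $C_i-e_i$ is again a basic semi-algebraic convex set, and
\[
\prox_{f_i}y=P_{C_i-e_i}(y+\nu_i)=P_i(e_{i-1}+y)-e_i .
\]
Hence $y_k:=x_k-e_{k\bmod m}$ satisfies $y_{k+1}=\prox_{f_{i(k)}}y_k$. By Theorem~\ref{thm:main}(a), $y_k$ converges in norm to some $y$. Therefore $x_{qm+i}\to e_i+y$ for each $i$. These limits form a cycle, by the continuity of the projectors.
\end{proof}

\subsection{Projections in an arbitrary order}

For an unrestricted order, norm convergence fails even for three subspaces \cite{KM}. The weak convergence theorem of Amemiya and Ando does extend.

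\begin{theorem}[Unrestricted products]\label{thm:weak}
Suppose that $C\neq\varnothing$. Let $(i(k))_{k\ge0}$ be any sequence in $\{1,\ldots,m\}$, let $x_0\in H$, and put $x_{k+1}:=P_{i(k)}x_k$. Then $(x_k)$ converges weakly. Its limit belongs to every set that is used infinitely often.
\end{theorem}

\begin{proof}
Fix $p\in C$. For $y\in C_{i(k)}$ put $S_k(y):=\ip{x_k-x_{k+1}}{x_{k+1}-y}\ge0$. Since
\[
\|x_k-p\|^2-\|x_{k+1}-p\|^2=\|x_k-x_{k+1}\|^2+2S_k(p),
\]
the sequence $(x_k)$ is bounded, $\|x_k-x_{k+1}\|\to0$, and $\sum_kS_k(p)<\infty$. Note also that
\begin{equation}\label{inc}
\ip{x_{k+1}-x_k}{y-p}=S_k(y)-S_k(p),\qquad\forall y\in C_{i(k)} .
\end{equation}
Let $A:=2\kappa_d^2$, and let $u_{i,j}$ be the continuous affine functions that Theorem~\ref{slack} provides for $\iota_{C_i}$ at $p$. They are nonnegative on $C_i$. Let $\mu_{k,j}$ be the multipliers for which $S_k$ satisfies \eqref{two}.

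We prove the following statement for every $I\subseteq\{1,\ldots,m\}$, by induction on $|I|$.
\begin{quote}
$(W_I)$\quad If $s_l\le t_l$, $s_l\to\infty$, and $i(k)\in I$ whenever $s_l\le k<t_l$, then $x_{t_l}-x_{s_l}\wto0$.
\end{quote}
It is trivial for $I=\varnothing$. Let $I\neq\varnothing$. By boundedness, it suffices to assume that $x_{s_l}\wto w$ and $x_{t_l}\wto w'$, and to prove that $w=w'$. If some element of $I$ is unused in $[s_l,t_l[$ for infinitely many $l$, this follows from the induction hypothesis. So we may assume that every element of $I$ is used in each of these intervals. Put $C_I:=\bigcap_{i\in I}C_i$.

{\bf [Weak limits are feasible]} Suppose that $k_l\in[s_l,t_l]$ and that $x_{k_l}\wto y$ along a subsequence. We show that $y\in C_I$. Fix $i\in I$. Let $k_l'$ be the first step in $[k_l,t_l[$ that uses $i$. If there is none, let it be the last such step in $[s_l,k_l[$. In the first case $i$ is unused in $[k_l,k_l'[$, and in the second it is unused in $[k_l'+1,k_l[$. By $(W_{I\setminus\{i\}})$ and $\|x_k-x_{k+1}\|\to0$, we get $x_{k_l'+1}-x_{k_l}\wto0$. Since $x_{k_l'+1}\in C_i$ and $C_i$ is weakly closed, $y\in C_i$. In particular, $w'\in C_I$.

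{\bf [A terminal interval]} Let $\mathcal J$ be the set of pairs $(i,j)$ with $i\in I$ and $u_{i,j}(w')>0$. Let $k_l$ be the least index in $[s_l,t_l]$ such that
\[
u_{i,j}(x_k)\ge\tfrac12u_{i,j}(w')\qquad\text{for all }(i,j)\in\mathcal J\text{ and all }k\in[k_l,t_l].
\]
It exists for large $l$, because the $u_{i,j}$ are weakly continuous. Let $k_l\le k<t_l$ and $i=i(k)$. Since $x_{k+1}\in C_i$ and $S_k(x_{k+1})=0$, the second inequality in \eqref{two} gives
\[
\sum_j\mu_{k,j}u_{i,j}(w')\le2\sum_j\mu_{k,j}u_{i,j}(x_{k+1})\le2AS_k(p).
\]
The first inequality in \eqref{two} then gives $S_k(w')\le A(2A+1)S_k(p)$.

Pass to a subsequence along which $x_{k_l}\wto w''$. Then $w''\in C_I$. Sum \eqref{inc} over $k_l\le k<t_l$, once with $y=w'$ and once with $y=w''$. Since $\sum_{k\ge k_l}S_k(p)\to0$, we obtain
\[
\ip{w'-w''}{w'-p}\le0,\qquad\ip{w'-w''}{w''-p}\ge0 .
\]
Subtracting shows that $w''=w'$.

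Suppose that $k_l>s_l$ for infinitely many $l$ in this subsequence. Then some fixed pair $(i,j)\in\mathcal J$ satisfies $u_{i,j}(x_{k_l-1})<\frac12u_{i,j}(w')$ infinitely often. This is impossible, because $x_{k_l-1}\wto w'$. Hence $k_l=s_l$ eventually, and $w=w''=w'$. This proves $(W_I)$.

The case $I=\{1,\ldots,m\}$ shows that $(x_k)$ has only one weak cluster point, so it converges weakly. The last assertion holds because each $C_i$ is weakly closed.
\end{proof}

\section{Examples and remarks}\label{s:ex}

Our first example shows that the regularity and symmetry conditions recalled in the introduction can all fail for very simple sets.

\begin{example}
Let $H=\ell^2\times\ell^2$, with standard basis $(e_j)$ of $\ell^2$. Let $Q$ be the operator with $Qe_j=e_j/j$, and fix nonzero $a,b\in\ell^2$. Consider
\begin{align*}
C_1&:=\{(x,y)\mid y=0\},&C_2&:=\{(x,y)\mid y=Qx\},\\
C_3&:=\{(x,y)\mid\|Qx\|^2\le\ip ay\},&C_4&:=\{(x,y)\mid\ip bx\ge0\}.
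\end{align*}
Then $C=\{0\}$. The points $(e_j,0)$ lie at distance $1$ from $C$, while their distances to the four sets tend to $0$. So no error bound holds on the unit ball. None of the sets is boundedly compact or uniformly convex. The paraboloid $C_3$ contains $(0,a)$ but no negative multiple of it, so it is not symmetric about $0$. Nevertheless, by Corollary~\ref{cor}, the cyclic projections converge to $0$ in norm from every starting point. \hfill$\Diamond$
\end{example}

\begin{example}[The exponent $2$ is best possible]
Let $H$ be the Hilbert sum of countably many copies of $\RR^2$. Let $C_1$ be the sum of the lines $\RR(\cos\theta_j,\sin\theta_j)$, and let $C_2$ be the sum of the lines $\RR(1,0)$. If $x_0$ has components $(\alpha_j,0)$, then $x_{2k}$ has components $(\alpha_j\cos^{2k}\theta_j,0)$. Starting from $k_0=0$, choose $\theta_j\in\left]0,\pi/2\right[$ and then $k_j>k_{j-1}$ so that
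\[
\cos^{2k_{j-1}}\theta_j\ge\tfrac34,\qquad\cos^{2k_j}\theta_j\le\tfrac14 .
\]
Then $\|x_{2k_j}-x_{2k_{j-1}}\|\ge|\alpha_j|/2$, and $(\alpha_j)$ is an arbitrary element of $\ell^2$. Hence the sum in \eqref{qv} can diverge if the exponent $2$ is replaced by any smaller one. Moreover, $x_k\to0$ while $\|x_{2k_{j-1}}\|\ge\frac34|\alpha_j|$, and the $k_j$ may grow as fast as we wish. So no rate of convergence holds for the whole class, as is known from \cite{BDH}. \hfill$\Diamond$
\end{example}

\begin{example}[The proximal point algorithm]
Take $m=1$ in Theorem~\ref{thm:main}. Suppose that a convex polynomial $g_0$ attains its minimum over a basic semi-algebraic convex set $E$, and let $\lambda>0$. Then the iteration $x_{k+1}:=\prox_{\lambda g_0+\iota_E}x_k$ converges in norm to a minimizer. For general convex functions, the proximal point algorithm may converge only weakly \cite{Gul,BMR}. \hfill$\Diamond$
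\end{example}

\begin{remark}
The number of inequalities must be finite. Every closed convex subset of $\ell^2$ is defined by countably many affine inequalities, and this includes the two sets in Hundal's example.
\end{remark}

\section{Conclusion and Open Questions}

We have shown that the classical convergence theorems for products of orthogonal projections remain true for basic semi-algebraic convex sets in any Hilbert space. The controlling estimate involves neither the dimension nor the coefficients of the polynomials. The following questions are left open.
\begin{itemize}
\item The recursion in Lemma~\ref{chain} produces a very large constant. What is the true growth of $K$ in terms of $\gamma$, $m$ and $d$?
\item Our proof uses the convexity of the defining polynomials, and not just that of the sets. Does norm convergence persist for second-order cone constraints $\|Qx\|\le\ip ax$, where $Q$ is a bounded linear operator?
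\item For general closed convex sets, the Douglas--Rachford algorithm need not converge in norm \cite{BLW}. Does it converge in norm for two intersecting basic semi-algebraic convex sets?
\end{itemize}

\begin{thebibliography}{99}\footnotesize

\bibitem{AA} I. Amemiya and T. Ando, Convergence of random products of contractions in Hilbert space, \emph{Acta Sci. Math. (Szeged)}, vol.~26, pp.~239--244, 1965.

\bibitem{BBR} J.-B. Baillon, R.E. Bruck and S. Reich, On the asymptotic behavior of nonexpansive mappings and semigroups in Banach spaces, \emph{Houston J. Math.}, vol.~4, pp.~1--9, 1978.

\bibitem{BB93} H.H. Bauschke and J.M. Borwein, On the convergence of von Neumann's alternating projection algorithm for two sets, \emph{Set-Valued Anal.}, vol.~1, pp.~185--212, 1993.

\bibitem{BB96} H.H. Bauschke and J.M. Borwein, On projection algorithms for solving convex feasibility problems, \emph{SIAM Rev.}, vol.~38, pp.~367--426, 1996.

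\bibitem{BBL} H.H. Bauschke, J.M. Borwein and A.S. Lewis, The method of cyclic projections for closed convex sets in Hilbert space, \emph{Contemp. Math.}, vol.~204, pp.~1--38, 1997.

\bibitem{BC} H.H. Bauschke and P.L. Combettes, \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, Springer, 2011.

\bibitem{BDH} H.H. Bauschke, F. Deutsch and H. Hundal, Characterizing arbitrarily slow convergence in the method of alternating projections, \emph{Int. Trans. Oper. Res.}, vol.~16, pp.~413--425, 2009.

\bibitem{BMR} H.H. Bauschke, E. Matou\v{s}kov\'a and S. Reich, Projection and proximal point methods: convergence results and counterexamples, \emph{Nonlinear Anal.}, vol.~56, pp.~715--738, 2004.

\bibitem{BK} P.A. Borodin and E. Kopeck\'a, Convergence of remote projections onto convex sets, \emph{Pure Appl. Funct. Anal.}, vol.~8, 2023.

\bibitem{BLT} J.M. Borwein, G. Li and M.K. Tam, Convergence rate analysis for averaged fixed point iterations in common fixed point problems, \emph{SIAM J. Optim.}, vol.~27, pp.~1--33, 2017.

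\bibitem{BLY} J.M. Borwein, G. Li and L. Yao, Analysis of the convergence rate for the cyclic projection algorithm applied to basic semialgebraic convex sets, \emph{SIAM J. Optim.}, vol.~24, pp.~498--527, 2014; arXiv:1304.7965.

\bibitem{Bre} L.M. Bregman, Finding the common point of convex sets by the method of successive projection, \emph{Dokl. Akad. Nauk SSSR}, vol.~162, pp.~487--490, 1965.

\bibitem{BR} R.E. Bruck and S. Reich, Nonexpansive projections and resolvents of accretive operators in Banach spaces, \emph{Houston J. Math.}, vol.~3, pp.~459--470, 1977.

\bibitem{BLW} M.N. B\`ui, H. Luo and X. Wang, The Douglas--Rachford algorithm for normal cones converges only weakly, arXiv:2610.26147, 2026.

\bibitem{CG} L.A. Caffarelli and C.E. Guti\'errez, Real analysis related to the Monge--Amp\`ere equation, \emph{Trans. Amer. Math. Soc.}, vol.~348, pp.~1075--1092, 1996.

\bibitem{DR} J.M. Dye and S. Reich, Unrestricted iterations of nonexpansive mappings in Hilbert space, \emph{Nonlinear Anal.}, vol.~18, pp.~199--207, 1992.

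\bibitem{GPR} L.G. Gubin, B.T. Polyak and E.V. Raik, The method of projections for finding the common point of convex sets, \emph{USSR Comput. Math. Math. Phys.}, vol.~7, pp.~1--24, 1967.

\bibitem{Gul} O. G\"uler, On the convergence of the proximal point algorithm for convex minimization, \emph{SIAM J. Control Optim.}, vol.~29, pp.~403--419, 1991.

\bibitem{Hal} I. Halperin, The product of projection operators, \emph{Acta Sci. Math. (Szeged)}, vol.~23, pp.~96--99, 1962.

\bibitem{Hun} H.S. Hundal, An alternating projection that does not converge in norm, \emph{Nonlinear Anal.}, vol.~57, pp.~35--61, 2004.

\bibitem{Jon} L.K. Jones, On a conjecture of Huber concerning the convergence of projection pursuit regression, \emph{Ann. Statist.}, vol.~15, pp.~880--882, 1987.

\bibitem{KKM} B. Kirchheim, E. Kopeck\'a and S. M\"uller, Do projections stay close together?, \emph{J. Math. Anal. Appl.}, vol.~350, pp.~859--871, 2009.

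\bibitem{KM} E. Kopeck\'a and V. M\"uller, A product of three projections, \emph{Studia Math.}, vol.~223, pp.~175--186, 2014.

\bibitem{Lue} D.G. Luenberger, \emph{Optimization by Vector Space Methods}, Wiley, 1969.

\bibitem{vN} J. von Neumann, \emph{Functional Operators, Vol.~II}, Princeton University Press, 1950.

\bibitem{Pas} A. Paszkiewicz, The Amemiya--Ando conjecture falls, arXiv:1203.3354, 2012.

\bibitem{Sak} M. Sakai, Strong convergence of infinite products of orthogonal projections in Hilbert space, \emph{Appl. Anal.}, vol.~59, pp.~109--120, 1995.

\bibitem{Yan} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \emph{J. Comput. System Sci.}, vol.~43, pp.~441--466, 1991.

\end{thebibliography}
\end{document}
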